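\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\auq}[1]{|A^{1/2}#1|^{2}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Derivative loss down to the energy space\\ for degenerate Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local solvability in the energy space for the Kirchhoff equation
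$$u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0$$
with a nonlinearity $m\geq 0$ that is allowed to vanish.

We construct nonlinearities and smooth initial data for which exactly one
weak solution satisfies the energy inequality. This solution conserves the
energy, but $\int_\Omega|\nabla u|^{2}\,dx$ jumps at a sequence of times
tending to zero. Hence there is no local solution that is continuous in the
energy space and satisfies the energy inequality. With or without that
inequality, there is no local solution bounded in $H^{1+\beta}$ for some
$\beta>0$.

For each continuity modulus of $m$, such data can be found in every
generalized Gevrey class that is not covered by Hirosawa's existence theorem.
There are also examples with $m$ of class $C^{\infty}$.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L80, 35L90, 35A01, 35D30.
\end{abstract}

\section{Introduction}

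Let $\Omega\subseteq\re^{d}$ be a bounded open set, and let
$m:[0,+\infty)\to[0,+\infty)$ be continuous. The subject of this paper is the
Cauchy problem for
\begin{equation}\label{eq:k}
u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0
\qquad\text{in }\Omega\times[0,T],
\end{equation}
say with Dirichlet boundary conditions. The equation is strictly hyperbolic
if $m$ has a positive lower bound, and weakly hyperbolic otherwise. We write
$V_{\beta}$ for the phase space $H^{1+\beta}\times H^{\beta}$, with the
appropriate boundary conditions. The Hamiltonian is defined on the
\emph{energy space} $V_{0}$.

The existence results that concern us fall into four groups.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{Sobolev data}. For $m$ positive and locally Lipschitz, the
problem is locally well posed in $V_{1/2}$. This goes back to
\textsc{S.~Bernstein}~\cite{bernstein}; see \textsc{A.~Arosio} and
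\textsc{S.~Panizzi}~\cite{ap} for this form.

\item \emph{Analytic data}. These give global solutions even if $m$ is only
continuous and degenerate (see \cite{as,das}).

\item \emph{Intermediate data}. \textsc{F.~Hirosawa}~\cite{hirosawa} proved
local existence in classes determined by the continuity modulus of $m$. For
example, if $m\geq 0$ is H\"older continuous with exponent $\alpha\in(0,1]$,
Gevrey data of order $1+\alpha/2$ are allowed.

\item \emph{Data in the energy space}. Solutions that are continuous in
$V_{0}$ were constructed by \textsc{M.~Ghisi} and
\textsc{M.~Gobbino}~\cite{gg:energy} for lacunary data and positive Lipschitz
$m$, and by \textsc{L.~Campos}, \textsc{R.~Killip} and
\textsc{M.~Visan}~\cite{ckv} for Pohozaev's special nonlinearity.
\end{enumerate}

In the negative direction, Ghisi and Gobbino~\cite{gg:loss} showed that
propagation of regularity can fail for data outside the classes of (C), both
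for strictly and for weakly hyperbolic equations (see also the
survey~\cite{gg:survey}). Their solutions lose derivatives instantaneously,
but they stay continuous in $V_{1/2}$. They left open whether a local solution
always exists in $V_{1/2}$, and they pointed out the lack of counterexamples
to solvability in $V_{0}$. Their recent blow-up example~\cite{gg:billiards}
concerns an equation with an external force.

For rough data, solvability in $V_{0}$ fails for a trivial reason: take
$m\equiv 0$ and an initial velocity in $L^{2}\setminus H^{1}$. The real
question is about smooth data. We answer it for weakly hyperbolic equations,
in the class of solutions that do not gain energy. Under the assumptions of
\cite[Theorem~3.4]{gg:loss}, Theorem~\ref{thm:main} below provides a
nonlinearity and initial data with the following features.
\begin{itemize}
\item The loss is unavoidable. There is exactly one weak solution satisfying
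the energy inequality, even among those that are merely bounded in $V_{0}$.

\item The loss is total. At a sequence of times $T_{j}\to 0^{+}$ this solution
belongs to no $V_{\beta}$ with $\beta>0$, and it is not even continuous in
$V_{0}$.

\item No weak solution at all is bounded in $V_{\beta}$, for any $\beta>0$ and
on any interval $[0,T]$. In particular, the question about $V_{1/2}$ has a
negative answer.
\end{itemize}
Thus Hirosawa's weakly hyperbolic condition is necessary and sufficient for
local solvability in the energy space with the energy inequality
(Corollary~\ref{cor:iff}). The construction also covers nonlinearities of class
$C^{n,\alpha}$, with Gevrey data of every order greater than
$1+(n+\alpha)/2$, and nonlinearities of class $C^{\infty}$, with $C^\infty$
data. Two questions remain undecided: the strictly hyperbolic case, and
continuous solutions that gain energy (see Remark~\ref{rmk:limits}).

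We use three ideas from earlier work. As in \cite{gg:loss}, we first design a
linear equation $u_{tt}=c(t)\Delta u$, and then we read off $m$ by inverting
the increasing function $t\mapsto\int|\nabla u|^{2}$. As in the linear
counterexamples of \textsc{F.~Colombini}, \textsc{E.~De Giorgi},
\textsc{E.~Jannelli} and \textsc{S.~Spagnolo} \cite{dgcs,cjs}, we amplify high
modes by resonance. Finally, we measure the energy of the high modes with the
modified Hamiltonian of \cite{gg:energy}. The free flight of solutions over
an interval where $m$ vanishes also plays a role, for a different purpose, in
\cite{gg:billiards}.

The new mechanism is the following. A high mode can carry
$\int|\nabla u|^{2}$ across an interval where $m$ vanishes, very quickly and
at almost no energy cost. It can then be stopped, brought back, and made
exponentially small again. Repeating this with faster and faster modes creates
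a jump. A stability estimate, based on the virial identity, shows that the
remaining modes cannot interfere unless they gain energy. This yields
uniqueness.

Section~\ref{sec:prelim} fixes the abstract setting and recalls the existence
theorem. Section~\ref{sec:statements} contains the statements, and
section~\ref{sec:proofs} the proofs.

\section{Preliminaries and local existence results}\label{sec:prelim}

\paragraph{Continuity moduli}
Throughout the paper $\omega:[0,+\infty)\to[0,+\infty)$ is continuous and
increasing, $\omega(0)=0$, and $\sigma/\omega(\sigma)$ is nondecreasing for
$\sigma>0$. These are the moduli used in the counterexamples of
\cite{gg:loss}. They satisfy
\begin{equation}\label{eq:omega}
\omega(R\sigma)\leq\max\{1,R\}\,\omega(\sigma)
\qquad\forall R\geq 0,\ \forall\sigma\geq 0.
\end{equation}
A function $f$ is \emph{$\omega$-continuous} if
$|f(a)-f(b)|\leq L\,\omega(|a-b|)$ for some constant $L$. For an integer
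$n\geq 0$, let $C^{n,\omega}$ be the Banach space of functions
$f\in C^{n}([0,+\infty))$ such that
$$\|f\|_{n,\omega}:=\sum_{i=0}^{n}\sup|f^{(i)}|+
\sup_{a\neq b}\frac{|f^{(n)}(a)-f^{(n)}(b)|}{\omega(|a-b|)}<+\infty.$$
By (\ref{eq:omega}) we have $\min\{1,\xi h\}\,\omega(1/\xi)\leq\omega(h)$ for
all positive $\xi$ and $h$. Hence, for $\xi\geq 1$,
\begin{equation}\label{eq:interp}
|f^{(i)}|\leq\delta\xi^{i}\ \text{ for }0\leq i\leq n+1
\quad\Longrightarrow\quad
\|f\|_{n,\omega}\leq\big((n+1)\omega(1)+2\big)
\frac{\delta\xi^{n}}{\omega(1/\xi)}.
\end{equation}
The case $n=0$, $\xi=1$ shows that all elements of all the spaces
$C^{n,\omega}$ are $\omega$-continuous.

We denote by $\Phi_{n}$ the inverse of the increasing bijection
$$(0,+\infty)\ni\sigma\longmapsto
\frac{\sigma^{1+n/2}}{\sqrt{\omega(1/\sigma)}}\in(0,+\infty).$$

\paragraph{Abstract setting}
Let $A$ be a nonnegative self-adjoint operator on a real Hilbert space $H$,
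whose norm is denoted by $|\cdot|$. We always assume that there is an
orthonormal system $\{e_{k}\}_{k\geq1}$, possibly incomplete, with
$Ae_{k}=\lambda_{k}^{2}e_{k}$, where $\{\lambda_{k}\}$ is positive,
nondecreasing and unbounded. We consider the problem
\begin{equation}\label{eq:pbm}
u''+m\big(\auq{u}\big)Au=0,\qquad u(0)=u_{0},\qquad u'(0)=u_{1},
\end{equation}
and we set $M(\sigma):=\int_{0}^{\sigma}m$ and
$V_{\beta}:=D(A^{(1+\beta)/2})\times D(A^{\beta/2})$.

\paragraph{Functional spaces}
Let $\varphi:[0,+\infty)\to[1,+\infty)$. For $x=\sum x_{k}e_{k}$ and $r\geq 1$
we set
$$\|x\|_{r}^{2}:=\sum_{k}(1+\lambda_{k})^{2r}e^{r\varphi(\lambda_{k})}x_{k}^{2}.$$
These norms increase with $r$, and they dominate $|x|$ and $|A^{1/2}x|$. Let
$\G_{\varphi,\infty}$ be the set of those $x$ for which they are all finite. It
is contained in $D(A^{\infty})$, and in all the generalized Gevrey spaces
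$\G_{\varphi,r,\beta}(A)$ of \cite{gg:loss}.

To measure regularity just above the energy space we use a function
$\psi:[0,+\infty)\to[1,+\infty)$ that tends to $+\infty$ at infinity, as slowly
as we like, and we set
$$[x]_{\psi}^{2}:=\sum_{k}\psi(\lambda_{k})^{2}\lambda_{k}^{2}
\langle x,e_{k}\rangle^{2}.$$
If $\psi(\lambda)=\log(e+\lambda)$, then $[x]_{\psi}$ is controlled by the norm
of $D(A^{(1+\beta)/2})$ for every $\beta>0$.

\paragraph{Weak solutions}
A \emph{weak solution} of (\ref{eq:pbm}) in $[0,T]$ is a function
$$u\in L^{\infty}\big((0,T);D(A^{1/2})\big)\cap W^{1,\infty}\big((0,T);H\big)$$
such that, for every $x\in D(A^{1/2})$, the function $\langle u,x\rangle$ lies
in $W^{2,\infty}(0,T)$, has Cauchy data $\langle u_{0},x\rangle$ and
$\langle u_{1},x\rangle$, and satisfies
$$\langle u,x\rangle''+m\big(\auq{u}\big)\langle A^{1/2}u,A^{1/2}x\rangle=0
\qquad\text{almost everywhere}.$$
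We call it \emph{admissible} if
\begin{equation}\label{eq:energy}
|u'(t)|^{2}+M\big(\auq{u(t)}\big)\leq|u_{1}|^{2}+M\big(\auq{u_{0}}\big)
\qquad\text{for almost every }t.
\end{equation}

If the data lie in the closed span $Y$ of some of the $e_{k}$, then every weak
solution takes its values in $Y$. Indeed, project $u$ onto $Y^{\perp}$ and
then onto a bounded part of the spectrum. The result solves a linear ordinary
differential equation with bounded coefficients and zero data.

\paragraph{Hirosawa's result}
The following is a special case of Hirosawa's theorem~\cite{hirosawa}, in the
abstract form given in \cite[Theorem~B]{gg:loss} and
\cite[Theorem~2.1]{gg:survey}. We need it only for Corollary~\ref{cor:iff}.

\begin{thmbibl}\label{thm:hirosawa}
Let $\{e_{k}\}$ be complete, let $m\geq 0$ be $\omega$-continuous, and assume
that $\Phi_{0}/\varphi$ is bounded. Then for all $u_{0}$, $u_{1}$ in
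$\G_{\varphi,\infty}$ there is $T>0$ such that (\ref{eq:pbm}) has a solution
with $(u,u')\in C^{0}([0,T];V_{1/2})$.
\end{thmbibl}

For such a solution $\auq{u}$ is of class $C^{1}$, and equality holds in
(\ref{eq:energy}).

\section{Statements of counterexamples}\label{sec:statements}

\begin{thm}[Derivative loss down to the energy space]\label{thm:main}
Let $A$, $\omega$, $\varphi$, $\psi$ be as in section~\ref{sec:prelim}, and let
$n\geq 0$ be an integer such that
\begin{equation}\label{hp:phi}
\limsup_{k\to+\infty}\frac{\Phi_{n}(\lambda_{k})}{\varphi(\lambda_{k})}=+\infty.
\end{equation}
Then there exist $m\in C^{n,\omega}$ with $0\leq m\leq 2$, data $u_{0}$, $u_{1}$
in $\G_{\varphi,\infty}$, a sequence $T_{j}\to 0^{+}$, and a function
$u:[0,1]\to D(A^{1/2})$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The function $u$ is a weak solution of (\ref{eq:pbm}), it belongs to
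$C^{1}([0,1];H)$, and it satisfies (\ref{eq:energy}) with equality for every
$t$.

\item For every $T\in(0,1]$, it is the only admissible solution in $[0,T]$.

\item The function $t\mapsto\auq{u(t)}$ is nondecreasing, and it has a jump at
every $T_{j}$.

\item We have $[u(T_{j})]_{\psi}=+\infty$ for every $j$. At all other times
$u(t)$ and $u'(t)$ belong to $\G_{\varphi,\infty}$.

\item For every $T>0$, there is no weak solution in $[0,T]$, admissible or
not, along which $[\,\cdot\,]_{\psi}$ is essentially bounded.
\end{enumerate}
If (\ref{hp:phi}) holds for every $n$, then $m$ can be taken of class
$C^{\infty}$, with all derivatives bounded.
\end{thm}

The assumption of \cite[Theorem~3.4]{gg:loss} is that
$\Phi_{0}(\lambda)/\varphi(\lambda)\to+\infty$, which implies (\ref{hp:phi}) with
$n=0$.

\begin{cor}[Nonexistence]\label{cor:nonex}
Assume (\ref{hp:phi}). Then there exist $m\in C^{n,\omega}$, $m\geq 0$, and data
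in $\G_{\varphi,\infty}$ such that, for every $T>0$, problem (\ref{eq:pbm}) has
\begin{itemize}
\item no admissible solution in $C^{0}([0,T];D(A^{1/2}))$,
\item no weak solution in $L^{\infty}((0,T);D(A^{(1+\beta)/2}))$, for any
$\beta>0$.
\end{itemize}
\end{cor}

This follows from (ii), (iii) and (v), with $\psi(\lambda)=\log(e+\lambda)$.

\begin{cor}[Exact threshold]\label{cor:iff}
Let $\{e_{k}\}$ be complete. The following are equivalent.
\begin{enumerate}
\item For every $\omega$-continuous $m\geq 0$ and all data in
$\G_{\varphi,\infty}$, problem (\ref{eq:pbm}) has an admissible solution in
$C^{0}([0,T];D(A^{1/2}))$ for some $T>0$.
\item The sequence $\Phi_{0}(\lambda_{k})/\varphi(\lambda_{k})$ is bounded.
\end{enumerate}
\end{cor}

Indeed, if the sequence is unbounded we apply Corollary~\ref{cor:nonex}. If it
is bounded by $\Lambda$, we apply Theorem~\ref{thm:hirosawa} with the weight
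$\max\{\varphi,\Phi_{0}/\Lambda\}$, which agrees with $\varphi$ at every
$\lambda_{k}$.

\begin{ex}
Let $\omega(\sigma)=\sigma^{\alpha}$ with $\alpha\in(0,1]$. Then
$\Phi_{n}(\lambda)=\lambda^{2/(2+n+\alpha)}$.
\begin{itemize}
\item Take $\varphi(\lambda)=1+\Phi_{n}(\lambda)/\log(e+\lambda)$. Then $m$ is of
class $C^{n,\alpha}$, and the data are Gevrey of every order greater than
$1+(n+\alpha)/2$. For $n=0$ this is optimal by Theorem~\ref{thm:hirosawa}. For
$n\geq 1$ it is the critical order of the linear theory in \cite{cjs}; we do
not prove a matching existence result.

\item Take $\varphi\equiv 1$. Then (\ref{hp:phi}) holds for every $n$, so $m$ is of
class $C^{\infty}$ and the data lie in $D(A^{\infty})$.
\end{itemize}
\end{ex}

\begin{rmk}\label{rmk:limits}
We do not know whether, for our $m$ and our data, there is a weak solution
that is continuous in $V_{0}$ and violates (\ref{eq:energy}). By (ii) and (iii),
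it would have to gain energy in every interval $[0,T]$.

Moreover, it is essential that $m$ vanishes on intervals. Suppose that $M$ is
strictly increasing, and that a weak solution conserves the energy at every
time. The two terms of the energy are lower semicontinuous in $t$ and have
constant sum, so both are continuous. Hence $\auq{u}$ is continuous. Therefore
(i) and (iii) cannot hold together for a strictly hyperbolic equation. We do
not know whether the first conclusion of Corollary~\ref{cor:nonex} can occur in
that case.
\end{rmk}

The solution of Theorem~\ref{thm:main} is a limit of smooth solutions with
finitely many modes, of the following kind.

\begin{defn}
A smooth function $c\geq 0$ is \emph{tame} if every zero of $c$ has a left
neighborhood where $c$ is nonincreasing and a right neighborhood where $c$ is
nondecreasing.

Let $\gamma:=\min\{1,1/(4\lambda_{1}^{2})\}$. A \emph{model} is a pair $(c,U)$
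such that
\begin{itemize}
\item $c$ is tame in $[0,1]$, with $c=0$ near $t=0$ and $c=\gamma$ near $t=1$;
\item $U$ solves $U''+c(t)AU=0$ in $[0,1]$, and takes its values in the span $Y$
of finitely many $e_{k}$;
\item the function $s(t):=\auq{U(t)}$ satisfies $s'>0$ in $[0,1]$.
\end{itemize}
The \emph{nonlinearity of the model} is the function $m$ that equals
$c\circ s^{-1}$ in $[s(0),s(1)]$, equals $0$ on the left of this interval, and
equals $\gamma$ on its right.
\end{defn}

This $m$ is smooth and tame, with bounded derivatives, and $U$ solves the
Kirchhoff equation with nonlinearity $m$.

The first proposition adds one mode to a model. It changes $m$ and the data
very little, but it compresses almost all the growth of $s$ in an interval
$[p,q]$ into an arbitrarily short time.

\begin{prop}[Adding a mode]\label{prop:step}
Assume (\ref{hp:phi}). Let $(c,U)$ be a model, with associated $Y$, $s$, $m$,
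such that $c=0$ in an interval $[p,q]\subset(0,1)$ with $p<q$. Let $\ep>0$ and
$r\geq 1$.

Then there exist $\kappa>0$ and $p<p'<q'<\min\{q,p+\ep\}$ with the following
property. For infinitely many $k$ there is a model $(\hat c,\hat U)$, with
associated $\hat s$ and $\hat m$, such that $\hat U=v+z$, where $v(t)\in Y$ and
$z(t)=\lambda_{k}^{-1}w(t)e_{k}$, and
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\hat c=c$ outside $(p,q)$, and $\hat c=0$ in $[p',q']$;
\item $\|\hat m-m\|_{n,\omega}\leq\ep$;
\item $v$ has the same initial data as $U$, and
$\|v-U\|_{r}+\|v'-U'\|_{r}\leq\ep$ in $[0,1]$;
\item $|z|+|z'|\leq\ep$ in $[0,1]$, and $\|z\|_{r}+\|z'\|_{r}\leq\ep$ outside
$(p,q)$;
\item $w\geq\kappa$ in $[p',q']$, $w(p')\leq\ep$, and
$\hat s(q')-\hat s(p')>s(q)-s(p)-\ep$.
\end{enumerate}
\end{prop}

The second proposition says that the modes of a model are stable in the class
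of all admissible solutions.

\begin{prop}[Stability]\label{prop:stab}
Let $(c,U)$ be a model with nonlinearity $m$, and let $P$ be the orthogonal
projection onto $Y$. For every $\ep>0$ there exist $\eta>0$ and $\Lambda>0$ with
the following property.

Let $\tilde m\geq 0$ be continuous, with $|\tilde m-m|\leq\eta$. Let $z_{0}$,
$z_{1}$ lie in the closed span of $\{e_{k}:\lambda_{k}\geq\Lambda\}$, with
$|A^{1/2}z_{0}|+|z_{1}|\leq\eta$. Let $\tilde u$ be an admissible solution in
$[0,T]$, $T\leq 1$, with nonlinearity $\tilde m$ and data
$(U(0)+z_{0},U'(0)+z_{1})$. Then
$$|P\tilde u(t)-U(t)|\leq\ep\qquad\forall t\in[0,T].$$
\end{prop}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:ingr} prepares the profile of the new mode.
Sections~\ref{sec:step} and~\ref{sec:stab} prove the two propositions, and
section~\ref{sec:main} iterates them.

\subsection{General construction}\label{sec:ingr}

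\step{Tame coefficients}
A tame coefficient produces at most polynomial growth.

\begin{lemma}\label{lemma:growth}
Let $c$ be tame in $[0,1]$. There is a constant $C$ such that, for every
$\lambda\geq 2$, every solution of $w''+\lambda^{2}c\,w=0$ in a subinterval of
$[0,1]$, and all $t$, $\tau$ in that subinterval,
$$|w(t)|+|w'(t)|\leq\lambda^{C}\big(|w(\tau)|+|w'(\tau)|\big).$$
\end{lemma}

\begin{proof}
By compactness, $[0,1]$ is a finite union of intervals in each of which $c$ is
either monotone or bounded away from zero. Hence the integral of
$|c'|/(c+\lambda^{-2})$ over $[0,1]$ is $O(\log\lambda)$. The energy
$E:=|w'|^{2}+(\lambda^{2}c+1)w^{2}$ satisfies
$$|E'|=|\lambda^{2}c'w^{2}+2ww'|\leq\left(\frac{|c'|}{c+\lambda^{-2}}+1\right)E,$$
and the conclusion follows.
\end{proof}

\step{Rounded polygons}
Let $\rho_{\ell}$ be the even mollifier supported in $[-\ell,\ell]$ obtained by
rescaling $\exp(-1/(1-x^{2}))$. Let $\Pi$ be a concave piecewise affine function
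on a compact interval, zero at the endpoints and positive inside. Extend it
affinely beyond the endpoints. We call $a:=\Pi*\rho_{\ell}$ a \emph{rounding} of
$\Pi$ if $2\ell$ is smaller than all distances between corners and endpoints.

The function $a$ is smooth, concave, and positive inside the interval. It
coincides with $\Pi$ outside the $\ell$-neighborhoods of the corners. In the
$\ell$-neighborhood of a corner $\tau$, the quotient $-a''/a$ is
$\rho_{\ell}(t-\tau)$ times a smooth positive function. Elsewhere it is zero.
Since $\rho_{\ell}'/\rho_{\ell}\to\pm\infty$ at the left and right ends of the
support, respectively, $-a''/a$ is tame.

\step{The amplifier}
Let $W$ be a rounding of $\min\{\tau,2-2\tau\}$ in $[0,1]$, extended to $\re$ by
$$W(\tau+1)=-2W(\tau).$$
Then $W$ is smooth, $W(\tau)=\tau$ near $0$, and $W''+BW=0$, where $B$ is tame,
$1$-periodic, and zero near the integers. In $(-\infty,0]$ the function $W$ and
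each of its derivatives are bounded, and
\begin{equation}\label{eq:W}
W(-N)=0,\qquad|W'(-N)|=2^{-N}\qquad\text{for every integer }N\geq 0.
\end{equation}

\step{The arch}
The next profile rises quickly, and then comes down slowly enough to keep
$s+a^{2}$ increasing.

\begin{lemma}\label{lemma:arch}
Let $s$ be smooth and convex in $[p,q]$, with $s'>0$, and let $\ep>0$. Then there
exist $p<t_{0}<p'<q'<t_{2}<q$, with $q'<p+\ep$, and a rounded polygon $a$ on
$[t_{0},t_{2}]$ which is affine in $[t_{0},q']$ and satisfies
\begin{gather}
s'+2aa'>0\quad\text{in }[t_{0},t_{2}],\label{eq:arch1}\\
a(p')\leq\ep,\qquad a(q')^{2}-a(p')^{2}>s(q)-s(p)-\ep.\label{eq:arch2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ and $p<t_{0}<t_{1}<q$, with $t_{0}<p+\ep$, such that
$$g(t):=\theta\sqrt{s(t_{1})-s(t)}$$
satisfies $g(t_{0})^{2}>s(q)-s(p)-\ep$. In $[t_{0},t_{1})$ the function $g$ is
concave and decreasing, and $2gg'=-\theta^{2}s'$.

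The tangent line to $g$ at a point $\tau\in(t_{0},t_{1})$ vanishes at
$$t_{2}:=\tau+2\,\frac{s(t_{1})-s(\tau)}{s'(\tau)}.$$
We take $\tau$ so close to $t_{1}$ that $t_{2}<q$. Let $G$ be equal to $g$ in
$[t_{0},\tau]$ and to the tangent line in $[\tau,t_{2}]$. Then $G$ is $C^{1}$,
concave and decreasing. In $[\tau,t_{2}]$ we have
$2|GG'|\leq\theta^{2}s'(\tau)\leq\theta^{2}s'$. Therefore
$$s'+2GG'\geq(1-\theta^{2})s'>0\qquad\text{in }[t_{0},t_{2}].$$

Let $G_{1}$ be a piecewise affine interpolation of $G$. If the mesh is fine
enough, then $s'+2G_{1}G_{1}'>0$ for both one-sided derivatives. The same holds
for the concave polygon
$$\Pi(t):=\min\{V(t-t_{0}),G_{1}(t)\},\qquad V>0,$$
since on its first side $\Pi\,\Pi'\geq 0$. Let $\bar t$ be its maximum point. As
$V\to+\infty$ we have $\bar t\to t_{0}$ and $\Pi(\bar t)\to g(t_{0})$. We fix $V$
such that $\bar t<p+\ep$ and $\Pi(\bar t)^{2}>s(q)-s(p)-\ep$.

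Finally we set $a:=\Pi*\rho_{\ell}$, $p':=t_{0}+\ell$ and $q':=\bar t-\ell$. As
$\ell\to 0$ we have $a\to\Pi$ uniformly, and near each corner $a'$ stays between
the two adjacent slopes. Thus (\ref{eq:arch1}) and (\ref{eq:arch2}) hold for
small $\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}

In $[p,q]$ the function $U$ is affine, so $s$ is convex. We take $t_{0}$, $p'$,
$q'$, $t_{2}$, $a$ from Lemma~\ref{lemma:arch}, and we set $\kappa:=a(p')>0$. We
also fix $h>0$ such that $p<t_{0}-h$ and $t_{2}+h<q$.

\step{Parameters}
Let $\mu\in(0,1)$, to be chosen at the end. For fixed $\mu$, we let
$\lambda=\lambda_{k}$ tend to infinity along a subsequence on which
$\varphi(\lambda)=o(\Phi_{n}(\lambda))$. We set
$$\xi:=\mu\Phi_{n}(\lambda),\qquad\delta:=\frac{\xi^{2}}{\lambda^{2}},\qquad
N:=\lfloor h\xi\rfloor,\qquad t_{-}:=t_{0}-\frac{N}{\xi},\qquad
t_{+}:=t_{2}+\frac{N}{\xi}.$$
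With $X:=\Phi_{n}(\lambda)$ we have $\lambda^{2}=X^{n+2}/\omega(1/X)$. Hence
$\delta=\mu^{2}X^{-n}\omega(1/X)\to 0$, and since $\xi\leq X$,
\begin{equation}\label{eq:delta}
\delta\xi^{n}\leq\mu^{2}\omega(1/\xi).
\end{equation}
By (\ref{eq:omega}) we have $\omega(1/X)\geq\omega(1)/X$ for $X\geq 1$, so
$\log\lambda=O(\log X)$. It follows that
\begin{equation}\label{eq:N}
\varphi(\lambda)+\log\lambda=o(N).
\end{equation}
Below, the constants $C$, $C_{i}$, $\nu$ depend neither on $\mu$ nor on
$\lambda$. The estimates hold for $\lambda$ large, depending on $\mu$. In
particular we assume $\xi\geq 1$ and $\delta\leq 1$.

\step{Definition of the new model}
In $[t_{-},t_{+}]$ we set
$$w(t):=\begin{cases}
a'(t_{0})\,\xi^{-1}W(\xi(t-t_{0})) & \text{if }t\in[t_{-},t_{0}],\\
a(t) & \text{if }t\in[t_{0},t_{2}],\\
-a'(t_{2})\,\xi^{-1}W(\xi(t_{2}-t)) & \text{if }t\in[t_{2},t_{+}].
\end{cases}$$
Near $t_{0}$ and near $t_{2}$ the adjacent formulas define the same affine
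function, so $w$ is smooth. On the same three intervals we define $\tilde c(t)$
as
$$\delta B(\xi(t-t_{0})),\qquad-\lambda^{-2}a''(t)/a(t),\qquad
\delta B(\xi(t_{2}-t)),$$
respectively, and we set $\tilde c:=0$ elsewhere. Then $\tilde c$ is tame and
compactly supported in $(p,q)$. Hence $\hat c:=c+\tilde c$ is tame, and it
satisfies (a).

By construction $w''+\lambda^{2}\hat c\,w=0$ in $[t_{-},t_{+}]$. We extend $w$ to
$[0,1]$ as a solution of this equation. Let $v$ be the solution of
$v''+\hat cAv=0$ with the initial data of $U$, and let
$\hat U:=v+\lambda^{-1}we_{k}$. For large $k$ we have $e_{k}\perp Y$, so
$$\hat s=\auq{v}+w^{2}.$$

\step{Conclusions (c), (d) and (e)}
Since $\lambda^{-2}\leq\delta$, in $[t_{-},t_{+}]$ we have
\begin{equation}\label{eq:bounds}
|\tilde c^{(i)}|\leq C_{i}\delta\xi^{i}\quad(i\geq 0),\qquad|w|\leq C,\qquad
|w^{(i)}|\leq C_{i}\xi^{i-1}\quad(i\geq 1).
\end{equation}
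In particular $\hat c\to c$ uniformly. As $Y$ is finite dimensional, $v\to U$ in
$C^{1}([0,1];Y)$, which gives (c).

By (\ref{eq:W}) we have $w(t_{\pm})=0$ and $|w'(t_{\pm})|\leq C2^{-N}$. Outside
$(t_{-},t_{+})$ the coefficient is $c$. So Lemma~\ref{lemma:growth} and the
equation give
\begin{equation}\label{eq:small}
|w^{(i)}|\leq\lambda^{C_{i}}2^{-N}\qquad\text{in }[0,t_{-}]\cup[t_{+},1],
\quad\text{for every }i\geq 0.
\end{equation}
Now (d) follows from (\ref{eq:N}), (\ref{eq:bounds}) and (\ref{eq:small}).

In $[t_{-},t_{0}]\cup[t_{2},t_{+}]$ we have $|ww'|\leq C/\xi$. Thus $\hat s'$
converges uniformly to $s'$ outside $[t_{0},t_{2}]$, and to $s'+2aa'$ in
$[t_{0},t_{2}]$. By (\ref{eq:arch1}),
\begin{equation}\label{eq:nu}
\hat s'\geq\nu>0\qquad\text{in }[0,1].
\end{equation}
Hence $(\hat c,\hat U)$ is a model. Conclusion (e) follows from
(\ref{eq:arch2}), because in $[p',q']$ both $w=a$ and $\auq{v}$ are increasing.

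\step{Conclusion (b)}
Write $\hat m=f_{1}+f_{2}$, where $f_{1}:=c\circ\hat s^{-1}$ and
$f_{2}:=\tilde c\circ\hat s^{-1}$, both extended by constants.

In $[0,t_{0}-h]\cup[t_{2}+h,1]$ we have $\hat c=c$. The equation then shows that
$v\to U$ there with all derivatives. By (\ref{eq:small}), also $\hat s\to s$
there with all derivatives. The support of $c'$ is a compact subset of the
interior of these two intervals. Hence $f_{1}\to m$ uniformly with all
derivatives, and $\|f_{1}-m\|_{n,\omega}\to 0$ by (\ref{eq:interp}).

In $[t_{-},t_{+}]$ we have $v''=-\tilde cAv$. By (\ref{eq:bounds}) and induction,
$|v^{(i)}|\leq C_{i}\xi^{i-1}$ for $i\geq 1$. Consequently
$|\hat s^{(i)}|\leq C_{i}\xi^{i-1}$ for $i\geq 1$. Consider the rescaled functions
$$S(x):=\xi\,\hat s(x/\xi),\qquad Q(x):=\delta^{-1}\tilde c(x/\xi),\qquad
x\in[\xi t_{-},\xi t_{+}].$$
The functions $Q$ and $S'$ are bounded with all their derivatives, independently
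of $\mu$ and $\lambda$, and $S'\geq\nu$ by (\ref{eq:nu}). On its support
$f_{2}(\sigma)=\delta\,Q(S^{-1}(\xi\sigma))$. Therefore
$|f_{2}^{(i)}|\leq C_{i}\delta\xi^{i}$, and from (\ref{eq:interp}) and
(\ref{eq:delta}) we obtain
$$\|f_{2}\|_{n,\omega}\leq C\mu^{2}.$$
We choose $\mu$ such that $C\mu^{2}\leq\ep/2$, and then $\lambda$ large. \qed

\subsection{Proof of Proposition~\ref{prop:stab}}\label{sec:stab}

Suppose that the statement fails for some $\ep>0$. Then there are
$\eta_{i}\to 0$, $\Lambda_{i}\to+\infty$, and corresponding admissible solutions
$\tilde u_{i}$, with nonlinearities $\tilde m_{i}$, that violate the conclusion
in intervals $[0,\tau_{i}]$. We may assume that $\tau_{i}\to T$. We set
$$c_{i}:=\tilde m_{i}\big(\auq{\tilde u_{i}}\big),\quad
v_{i}:=P\tilde u_{i},\quad z_{i}:=\tilde u_{i}-v_{i},\quad
y_{i}:=\auq{z_{i}},\quad K_{i}:=|z_{i}'|^{2}.$$
For large $i$, the function $z_{i}$ takes its values in the closed span of
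$\{e_{k}:\lambda_{k}\geq\Lambda_{i}\}$. Moreover $\tilde m_{i}\geq\gamma/2$ in
$[s(1),+\infty)$. So the energy inequality bounds $y_{i}$ and $K_{i}$ uniformly.

Extend $c_{i}$ by zero to $[0,1]$, and extend $v_{i}$ as a solution of
$v_{i}''+c_{i}Av_{i}=0$. Along a subsequence, $c_{i}\rightharpoonup\bar c$
weakly$^{*}$ in $L^{\infty}$ and $v_{i}\to\bar v$ in $C^{1}([0,1];Y)$. The limit
solves $\bar v''+\bar cA\bar v=0$ with the initial data of $U$. Let
$\bar s:=\auq{\bar v}$.

It is enough to prove that
\begin{equation}\label{eq:claim}
\bar c=m(\bar s)\quad\text{almost everywhere in }[0,T'],\text{ for every }T'<T.
\end{equation}
Indeed, $m$ is Lipschitz, so (\ref{eq:claim}) gives $\bar v=U$ in $[0,T]$. Then
$v_{i}-U\to 0$ uniformly in $[0,\tau_{i}]$, a contradiction.

\step{Three relations}
We work in $[0,T']$, and $o(1)$ denotes terms that tend to zero in
$L^{\infty}(0,T')$. First,
\begin{equation}\label{eq:rel1}
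c_{i}=m(\bar s+y_{i})+o(1).
\end{equation}
Second, let
$$D(t):=\int_{0}^{t}\big(\bar c-m(\bar s)\big)\bar s'\,d\tau.$$
Since $(|\bar v'|^{2})'=-\bar c\,\bar s'$, we have
$|\bar v'|^{2}+M(\bar s)+D=|U'(0)|^{2}+M(s(0))$. The energy inequality for
$\tilde u_{i}$ therefore reads
\begin{equation}\label{eq:rel2}
K_{i}+M(\bar s+y_{i})-M(\bar s)\leq D+o(1).
\end{equation}
In particular $D\geq 0$. Third, we have the virial identity
$\langle z_{i},z_{i}'\rangle'=K_{i}-c_{i}y_{i}$ in the sense of distributions. It
holds for each component, and we can sum by dominated convergence. Since
$|\langle z_{i},z_{i}'\rangle|\leq\Lambda_{i}^{-1}\sqrt{y_{i}K_{i}}=o(1)$, we
obtain
\begin{equation}\label{eq:rel3}
c_{i}y_{i}-K_{i}\to 0\qquad\text{in the sense of distributions}.
\end{equation}

Let $t_{*}\in[0,T']$ be the largest time such that $\bar c=m(\bar s)$ almost
everywhere in $[0,t_{*}]$, and suppose that $t_{*}<T'$. Then $D(t_{*})=0$, and
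$\bar v=U$ in $[0,t_{*}]$. Hence $\bar s'>0$ near $t_{*}$. Let
$\sigma_{*}:=\bar s(t_{*})$. Since $m$ is tame, for some $d>0$ one of the three
cases below occurs. In each case we work in a small right neighborhood $I$ of
$t_{*}$, in which $\bar s'>0$ and $\sigma_{*}\leq\bar s\leq\sigma_{*}+d$.

\step{Case 1: $m\geq\nu>0$ in $[\sigma_{*},\sigma_{*}+2d]$}
We may assume that $D\leq\nu d/2$ in $I$. By (\ref{eq:rel2}) we have
$\nu\min\{y_{i},d\}\leq D+o(1)$, and hence $y_{i}\leq D/\nu+o(1)$. Now
(\ref{eq:rel1}) gives $|\bar c-m(\bar s)|\leq CD$. Thus $D'\leq CD$, with a
different constant. By Gronwall's lemma $D=0$, so $\bar c=m(\bar s)$ in $I$.

\step{Case 2: $m=0$ in $[\sigma_{*},\sigma_{*}+2d]$}
By (\ref{eq:rel1}) we have $c_{i}=o(1)$ at the times when $y_{i}\leq d$.
Therefore, in all of $I$,
$$c_{i}\leq\frac{c_{i}y_{i}}{d}+o(1).$$
We pass to the limit using (\ref{eq:rel3}) and the bound $K_{i}\leq D+o(1)$ from
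(\ref{eq:rel2}). This yields $0\leq\bar c\leq D/d$. Hence
$D'=\bar c\,\bar s'\leq CD$. Again $D=0$, and $\bar c=0=m(\bar s)$ in $I$.

\step{Case 3: $m$ is positive and nondecreasing in $(\sigma_{*},\sigma_{*}+2d]$}
If $I$ is small enough, there is a unique continuous function
$\zeta:I\to[\sigma_{*},\sigma_{*}+d]$ such that
$$M(\zeta)=M(\bar s)+D.$$
It satisfies $\zeta\geq\bar s$ and $\zeta(t_{*})=\bar s(t_{*})$. From
(\ref{eq:rel2}) we obtain $\bar s+y_{i}\leq\zeta+o(1)$. Then (\ref{eq:rel1}) and
the monotonicity of $m$ give
$$m(\bar s)\leq\bar c\leq m(\zeta).$$
For $t>t_{*}$ we have $m(\zeta)>0$, so $\zeta$ is locally Lipschitz and
$$m(\zeta)\,\zeta'=\bar c\,\bar s'\leq m(\zeta)\,\bar s'.$$
Thus $\zeta-\bar s$ is nonincreasing. Hence $\zeta=\bar s$, and
$\bar c=m(\bar s)$ in $I$.

\medskip
Each case contradicts the maximality of $t_{*}$. This proves (\ref{eq:claim}).
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

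We construct models $(c_{i},U_{i})$, with associated $Y_{i}$, $P_{i}$, $s_{i}$,
$m_{i}$. Once the $i$-th model is defined, we attach three numbers to it.
\begin{itemize}
\item The numbers $\eta_{i}$ and $\Lambda_{i}$ are given by
Proposition~\ref{prop:stab} with $\ep=2^{-i}$.
\item The number $L_{i}$ is a bound for $|(\auq{v})'|$, valid for all solutions
$v$ of $v''+c(t)Av=0$ in $[0,T]$, $T\leq 1$, with the initial data of $U_{i}$ and
any measurable $0\leq c\leq 2$. It exists because $Y_{i}$ is finite dimensional.
\end{itemize}

\step{The first model}
Let $c_{0}$ be smooth and nondecreasing, equal to $0$ in $[0,1/2]$ and to
$\gamma$ near $1$. Let $U_{0}:=x(t)e_{1}$, where $x''+\lambda_{1}^{2}c_{0}x=0$ and
$x(0)=x'(0)=1$. As long as $x>0$ we have $x\leq 2$ by concavity, and hence
$x'\geq 1/2$. So $(c_{0},U_{0})$ is a model.

\step{The iteration}
The intervals $I_{j}:=[4^{-j},2\cdot 4^{-j}]$, $j\geq 1$, are disjoint, and
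$c_{0}$ vanishes on them. For each $j$ we keep a current interval
$J_{j}\subseteq I_{j}$ on which the current coefficient vanishes. Initially
$J_{j}=I_{j}$. We fix a sequence $j(i)\leq i$, $i\geq 1$, that takes every
positive integer value infinitely often.

At step $i\geq 1$, we first let $d_{i}>0$ be half the increment of $s_{i-1}$ over
$I_{i}$. Note that at this moment $J_{i}=I_{i}$. We then apply
Proposition~\ref{prop:step} to $(c_{i-1},U_{i-1})$ with
$$[p,q]=J_{j(i)},\qquad r=i,\qquad\ep=\ep_{i}.$$
If (\ref{hp:phi}) holds for every $n$, we use it with $n=i$. We obtain
$\kappa_{i}$, an interval $[p_{i},q_{i}]$, an index $k_{i}$, a function $w_{i}$,
and the model $(c_{i},U_{i})$, with $Y_{i}:=Y_{i-1}\oplus\re e_{k_{i}}$. Finally
we replace $J_{j(i)}$ by $[p_{i},q_{i}]$.

We choose $\ep_{i}\in(0,1/2]$ so small that, after step $i$,
\begin{equation}\label{eq:incr}
\text{the increment of $s_{i}$ over $J_{j}$ exceeds $d_{j}$, for every }j\leq i.
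\end{equation}
This is possible, whatever $k_{i}$ is, by (e) for $j=j(i)$, and by (c) and (d)
for the other indices. For $i\geq 2$ we also require that
\begin{gather}
\ep_{i}\leq\min\left\{\frac{\ep_{i-1}}{2},\frac{\eta_{i-1}}{2},
\frac{\kappa_{i-1}}{4}\right\},\label{eq:eps1}\\
w_{i-1}\leq 2\ep_{i-1}\quad\text{in }[p_{i-1},p_{i-1}+\ep_{i}].\label{eq:eps2}
\end{gather}
The last requirement can be met because $w_{i-1}(p_{i-1})\leq\ep_{i-1}$. From
(\ref{eq:eps1}) we deduce that
\begin{equation}\label{eq:tail}
\sum_{l\geq 1}\ep_{l}\leq 1,\qquad
\sum_{l>i}\ep_{l}\leq\min\{\eta_{i},\kappa_{i}/2\}\quad\forall i\geq 1.
\end{equation}

The number $\kappa_{i}$ does not depend on $k_{i}$. So we can take
$\lambda_{k_{i}}$ greater than $\Lambda_{i-1}$ and than all the $\lambda_{k}$ used
before, and such that
\begin{equation}\label{eq:lambda}
\psi(\lambda_{k_{i}})\,\kappa_{i}\geq 1,\qquad
L_{i-1}\,\omega\big(\psi(\lambda)^{-2}\big)\leq\frac{1}{i}
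\quad\forall\lambda\geq\lambda_{k_{i}}.
\end{equation}

For each $j$, the successive intervals $J_{j}$ are nested and their lengths tend
to zero. We denote their common point by $T_{j}$. Clearly $T_{j}\to 0^{+}$.

\step{Convergence}
By (b), the sequence $m_{i}$ converges in $C^{n,\omega}$ to a function $m$ with
$0\leq m\leq\gamma+1\leq 2$. If we used $n=i$ at step $i$, it converges uniformly
with all derivatives. By (c) and (d), the sequence $U_{i}$ converges in
$C^{1}([0,1];H)$ to a function $u$. We set $u_{0}:=u(0)$ and $u_{1}:=u'(0)$.

Suppose that $t$ is none of the $T_{j}$. Then $t$ lies in the interval used at
step $i$ for finitely many $i$ only. For all other $i$, by (c) and (d),
$$\|U_{i}(t)-U_{i-1}(t)\|_{i}+\|U_{i}'(t)-U_{i-1}'(t)\|_{i}\leq 2\ep_{i}.$$
Hence $U_{i}(t)$ and $U_{i}'(t)$ converge in every norm $\|\cdot\|_{r}$. So $u(t)$
and $u'(t)$ belong to $\G_{\varphi,\infty}$. In particular this holds for $t=0$.

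Now let $t=T_{j}$. The same estimate holds at the steps with $j(i)\neq j$. If
$j(i)=j$, the next step $l$ with $j(l)=j$ places $T_{j}$ in
$[p_{i},p_{i}+\ep_{l}]$, and $\ep_{l}\leq\ep_{i+1}$. By (e) and (\ref{eq:eps2}),
\begin{equation}\label{eq:wT}
\kappa_{i}\leq w_{i}(T_{j})\leq 2\ep_{i}.
\end{equation}
Hence $|A^{1/2}(U_{i}(T_{j})-U_{i-1}(T_{j}))|\leq 3\ep_{i}$. In conclusion,
\begin{equation}\label{eq:conv}
U_{i}(t)\to u(t)\quad\text{in }D(A^{1/2})\qquad\text{for every }t\in[0,1].
\end{equation}

\step{Conclusion (i)}
The functions $s_{i}$ are increasing and $s_{i}(1)$ converges, so they are
uniformly bounded. By (\ref{eq:conv}), the coefficients $c_{i}=m_{i}(s_{i})$
converge to $m(\auq{u})$, pointwise and boundedly. For $x\in D(A^{1/2})$ we can
therefore pass to the limit in
$$\langle U_{i}'(t),x\rangle=\langle U_{i}'(0),x\rangle-
\int_{0}^{t}c_{i}\,\langle A^{1/2}U_{i},A^{1/2}x\rangle\,d\tau.$$
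Thus $u$ is a weak solution. Each $U_{i}$ conserves its energy, and by
(\ref{eq:conv}) this equality passes to the limit for every $t$.

\step{Conclusion (ii)}
Let $\tilde u$ be an admissible solution in $[0,T]$, and let $i\geq 1$. By (c),
the data $(u_{0},u_{1})$ differ from those of $U_{i}$ only in the components
along $e_{k_{l}}$ with $l>i$, and $\lambda_{k_{l}}\geq\Lambda_{i}$. By (d) and
(\ref{eq:tail}), the difference $(z_{0},z_{1})$ satisfies
$|A^{1/2}z_{0}|+|z_{1}|\leq\eta_{i}$. Similarly $|m-m_{i}|\leq\eta_{i}$.
Proposition~\ref{prop:stab} gives
$$|P_{i}\tilde u(t)-U_{i}(t)|\leq 2^{-i}\qquad\forall t\in[0,T].$$
The function $\tilde u$ takes its values in the closure of $\bigcup_{i}Y_{i}$.
Letting $i\to+\infty$ we obtain $\tilde u=u$.

\step{Conclusion (iii)}
The function $\auq{u}$ is the pointwise limit of the increasing functions
$s_{i}$, so it is nondecreasing. Let $0\leq t'<T_{j}<t''\leq 1$. For large $i$ the
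current interval $J_{j}$ lies in $(t',t'')$. By (\ref{eq:incr}) we have
$s_{i}(t'')-s_{i}(t')>d_{j}$, and hence
$$\auq{u(t'')}-\auq{u(t')}\geq d_{j}.$$
So the jump at $T_{j}$ is at least $d_{j}$.

\step{Conclusion (iv)}
The times different from the $T_{j}$ were treated above. If $j(i)=j$, then (c),
(\ref{eq:wT}) and (\ref{eq:tail}) give
$$\lambda_{k_{i}}\langle u(T_{j}),e_{k_{i}}\rangle\geq
w_{i}(T_{j})-\sum_{l>i}\ep_{l}\geq\frac{\kappa_{i}}{2}.$$
By (\ref{eq:lambda}), infinitely many terms of the series
$[u(T_{j})]_{\psi}^{2}$ are at least $1/4$.

\step{Conclusion (v)}
Let $\tilde u$ be a weak solution in $[0,T]$, where we may assume $T\leq 1$.
Suppose that $[\tilde u(t)]_{\psi}\leq R$ for almost every $t$, with $R\geq 1$.
The components of $\tilde u$ are continuous, so the bound holds for every $t$.

Fix $i$, and set $v:=P_{i}\tilde u$, $s:=\auq{v}$ and $y:=\auq{(\tilde u-v)}$.
Then
$$|s'|\leq L_{i},\qquad
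y\leq R^{2}\sup\big\{\psi(\lambda)^{-2}:\lambda\geq\lambda_{k_{i+1}}\big\}.$$
Let $L$ be an $\omega$-continuity constant of $m$. From the equation,
(\ref{eq:omega}) and (\ref{eq:lambda}) we obtain
$$\left|\frac{d}{dt}\big(|v'|^{2}+M(s)\big)\right|=|m(s)-m(s+y)|\,|s'|
\leq L\,\omega(y)\,L_{i}\leq\frac{LR^{2}}{i+1}.$$
Integrating and letting $i\to+\infty$, we find that $\tilde u$ conserves the
energy for almost every $t$. Thus $\tilde u$ is admissible, and $\tilde u=u$ by
(ii). Since $T_{j}\leq T$ for large $j$, this contradicts (iv). \qed

\end{document}
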